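\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\scal[2]{\langle #1,#2\rangle}
\newcommand\R{\mathbb R}
\newcommand\Kill{\mathcal K}
\newcommand\Idm{\mathrm{Idm}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Id}{Id}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\numberwithin{equation}{section}

\title[Cartan's cubics and the Chebyshev plane]
{Cartan's cubics as the flattest harmonic cubics:\\ a proof from one Chebyshev plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 41A50, 17A30; Secondary 53C42, 65D32}
\keywords{Chebyshev ratio, harmonic cubic, Cartan cubic, Hsiang algebra, idempotent quadrature}

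\begin{document}

\begin{abstract}
Tkachev proved that a harmonic cubic on $\R^n$ satisfies
$\|p\|_\infty^2\ge\frac{n+4}3\|p\|_2^2$ on the unit sphere, and that the extremal forms are
$\re z^3$ and Cartan's four isoparametric cubics. His proof imports Kellogg's inequality and the
classification of eikonal cubics. We replace both by one elementary observation: through a point of
maximal gradient there is a great circle on which the cubic is a multiple of $\cos3\varphi$, unless the
gradient is radial. This gives the bound. In the case of equality, diagonalizing the multiplication by
the plane of that circle gives Cartan's formula, and only Hurwitz's theorem on normed algebras is
quoted. Independently, we replace the case analysis behind the stationarity of the known Hsiang cubics
by one induction, which applies to all Hsiang cubics.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Chebyshev ratio}
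Let $S$ be the unit sphere of $\R^n$, $n\ge2$, and let $\sigma$ be its invariant probability measure.
As a spherical version of Chebyshev's problem of least deviation, Tkachev \cite{Tk26} proposed to minimize
\[
R(p)=\frac{\|p\|_\infty^2}{\|p\|_2^2},\qquad
\|p\|_\infty=\max_S|p|,\quad \|p\|_2^2=\int_Sp^2\,d\sigma,
\]
over non-zero harmonic cubic forms $p$. The minimum exists by compactness and is denoted by $\kappa_n$.

The extremal forms are described as follows. In a Euclidean plane $W$ put
$e(\varphi)=(\cos\varphi,\sin\varphi)$ and
\[
c_k=e(2\pi k/3),\qquad t_k=\scal w{c_k}\qquad(w\in W,\ k=1,2,3).
\]
Then $t_1+t_2+t_3=0$, and $4t_1t_2t_3=\cos3\varphi$ at $w=e(\varphi)$. Let $\mathbb K_d$ be
$\R,\mathbb C,\mathbb H,\mathbb O$ for $d=1,2,4,8$, with its product written as a dot.
\emph{Cartan's cubic} \cite{Cartan} on $W\oplus\mathbb K_d^3=\R^{3d+2}$ is
\begin{equation}\label{cartan}
\mathcal C_d(w,v_1,v_2,v_3)=4t_1t_2t_3-3\sum_{k=1}^3t_k|v_k|^2+3\sqrt3\,\re\bigl((v_1\cdot v_2)\cdot v_3\bigr).
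\end{equation}
In the matrix notation of \cite{Tk26} it is $\frac16\tr X^3$, where $X$ is the traceless Hermitian
$3\times3$ matrix with diagonal entries $2t_k$ and $(X_{23},X_{31},X_{12})=\sqrt3\,(v_1,v_2,v_3)$.
We also put $\mathbb K_0=\{0\}$, so that $\mathcal C_0=\re z^3$.

\subsection{Main results}
Our main purpose is a simple proof of the following theorem.

\begin{theoremA}[The flattest harmonic cubics {\cite[Theorem A]{Tk26}}; Sections \ref{sec:bound} and \ref{sec:equality}]
Let $p\ne0$ be a harmonic cubic form on $\R^n$, $n\ge2$. Then $R(p)\ge\frac{n+4}3$, and the following
are equivalent:
\begin{enumerate}
\item[(i)] $R(p)=\frac{n+4}3$;
\item[(ii)] $|Dp|^2=9\|p\|_\infty^2|x|^4$ on $\R^n$;
\item[(iii)] $n=3d+2$ with $d\in\{0,1,2,4,8\}$, and $p=\mathcal C_d$ up to scaling and an orthogonal
change of variables.
\end{enumerate}
Hence $\kappa_n=\frac{n+4}3$ for $n=2,5,8,14,26$, and $\kappa_n>\frac{n+4}3$ for all other $n$.
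\end{theoremA}

In the other dimensions the candidates studied in \cite{Tk26} are the (non-trivial) \emph{Hsiang cubics}.
These are the harmonic cubic forms $p\ne0$ with $\scal{D^2p\,Dp}{Dp}=\lambda|x|^2p$ for a constant
$\lambda$. Theorem~D of \cite{Tk26} concludes that every known Hsiang cubic is \emph{stationary}, meaning
that no harmonic perturbation lowers $R$ to first order. It does so by three separate constructions
of a measure and an inspection of the known examples. The general case is left open
\cite[Problem 11.1]{Tk26}. Our second result needs no division into cases.

\begin{theoremB}[All Hsiang cubics are stationary; Section \ref{sec:measure}]
Let $p$ be a Hsiang cubic. There is a finite positive measure $\mu$ on the maximum set of $p|_S$,
invariant under the orthogonal symmetries of $p$, such that
\[
p(y)=\int\scal yc^3\,d\mu(c),\qquad y\in\R^n.
\]
Moreover, $p$ is stationary.
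\end{theoremB}

\subsection{What is proved and what is borrowed}
The proof of Theorem~A in \cite{Tk26} has three ingredients: an average of $|Dp|^2$, Kellogg's
inequality \cite{Kellogg} (deduced from Banach's theorem \cite{Banach}), and the classification of
eikonal cubics. We keep the first, which is a two-line computation, and assume neither of the others.

Most of the difficulty lies in the classification. The proof in \cite{Tk10a} uses the Hurwitz--Radon
theorem and Yiu's theorem on quadratic maps between spheres to reduce it to Cartan's theorem on the
harmonic case. Cartan's theorem has been proved by a direct analysis of the differential equations
\cite{Cartan} (see the survey \cite{CR}), by submanifold geometry \cite{Karcher,CO}, through compact
Moufang planes \cite{KK}, and through the classification of Jordan algebras \cite{Tk14}. Here the lemma
which gives the lower bound also starts the classification. We apply it at a \emph{zero} of $p$, and it
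produces two commuting symmetric operators. Once they are diagonalized, the equality case of the
Cauchy--Schwarz inequality determines $p$ up to one trilinear term.

Several ideas are classical. The parallelogram law is used as in known proofs of Banach's theorem
\cite{Banach,BS}; see \cite{CaRo} for the two-dimensional nature of its equality case. Identity
\eqref{lin} is the basic identity of pseudo-composition algebras \cite{MO}. The splitting in
Section~\ref{sec:equality} corresponds to the three principal curvature spaces of an isoparametric
hypersurface, and to the Peirce decomposition for a Jordan frame \cite{JNW}, though neither theory is used.

Like Cartan, we finish with \emph{Hurwitz's theorem} \cite{Hurwitz}: a non-zero finite-dimensional real
algebra with a unit and a multiplicative Euclidean norm is isometrically isomorphic to
$\R$, $\mathbb C$, $\mathbb H$ or $\mathbb O$. This step cannot be avoided, because by \eqref{defect}
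every such algebra yields an extremal cubic.

Theorem~B uses one structural fact, the cubic trace identity of \cite{Tk10b}, which is stated in
Section~\ref{sec:measure}. Its key step, Proposition~\ref{pro:powers}, amounts to saying that the cubic
forms among the iterated Laplacians of the powers of $p$ are multiples of $p$. The closest earlier work
is Cui's description of the Laplacian algebra generated by $p$ \cite{Cui}, which we do not use.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} fixes the notation. Sections~\ref{sec:bound} and~\ref{sec:equality} contain the
whole proof of Theorem~A. Section~\ref{sec:measure} is independent of them and proves Theorem~B.
Section~\ref{sec:remarks} identifies the measure $\mu$.

\section{Preliminaries on the algebra of a cubic form}\label{sec:prelim}

Write a cubic form as $p(x)=T(x,x,x)$ with $T$ symmetric and trilinear. As in \cite[Chap.~6]{NTV},
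define a commutative product on $\R^n$ by $\scal{xy}z=T(x,y,z)$. The operators $L(x)\colon y\mapsto xy$
are symmetric, and
\[
p(x)=\scal{x^2}x,\qquad Dp(x)=3x^2,\qquad D^2p(x)=6L(x).
\]
We write $x^3=xx^2$. This product is $\frac16$ of the one attached to the same form in \cite{Tk26}.

\section{The Chebyshev plane and the sharp lower bound}\label{sec:bound}

Since $R$ is scale invariant, we may normalize the gradient of $p$ by
\begin{equation}\label{norm}
\max_{x\in S}|x^2|=1.
\end{equation}

\begin{lemma}[Chebyshev plane]\label{lem:plane}
Assume \eqref{norm}, and let $x\in S$ satisfy $|x^2|=1$. Then either $x^2=\pm x$, or $x$ and $x^2$ span
a plane $W$ on which $p(e(\varphi))=\cos3\varphi$ in suitable orthonormal coordinates. In particular,
$\|p\|_\infty=1$.
\end{lemma}

\begin{proof}
Put $y=x^2$ and suppose $y\ne\pm x$. The vectors $a=x+y$ and $b=x-y$ form an orthogonal basis of $W$, and
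\[
4=4\scal{xy}x=\scal{a^2}x-\scal{b^2}x\le|a|^2+|b|^2=4 .
\]
Therefore $a^2/|a|^2=x=-b^2/|b|^2$. Thus the second derivatives of $p$ in the directions $a/|a|$ and
$b/|b|$ cancel, and $p|_W$ is harmonic. Hence $p(e(\varphi))=A\cos3\varphi$ with $A\ge0$ in suitable
coordinates. The gradient of this binary cubic has length $3A$ on the unit circle, and at $x$ it equals
$3y$. So $A=1$.

In both cases $|p|$ attains the value $1$ on $S$, while $|p(z)|\le|z^2|\le1$ for all $z\in S$.
\end{proof}

\begin{proof}[Proof of the bound and of {\rm(i)}$\Leftrightarrow${\rm(ii)} in Theorem A]
On $S$ we have $9|x^2|^2=|\nabla_Sp|^2+9p^2$, and $-\Delta_Sp=3(n+1)p$ because $p$ is harmonic.
Integration gives
\[
\frac{n+4}3\,\|p\|_2^2=\int_S|x^2|^2\,d\sigma\le1=\|p\|_\infty^2 .
\]
Equality means that $|x^2|=1$ everywhere on $S$, which by homogeneity is (ii).
\end{proof}

\section{The case of equality: Cartan's cubics}\label{sec:equality}

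\begin{proof}[Proof of {\rm(ii)}$\Leftrightarrow${\rm(iii)} in Theorem A]
Assume (ii), that is, $|x^2|^2=|x|^4$ on $\R^n$. Differentiating once gives $x^3=|x|^2x$, and
differentiating again gives
\begin{equation}\label{lin}
L(x^2)+2L(x)^2=|x|^2\Id+2\,x\otimes x .
\end{equation}

\emph{The plane.} Since $p$ is odd and $S$ is connected, $p(x_0)=0$ for some $x_0\in S$. Then
$x_0^2\perp x_0$, so Lemma~\ref{lem:plane} gives $p(e(\varphi))=\cos3\varphi$ on the plane $W$ spanned by
$x_0$ and $x_0^2$. The gradient of $p|_W$ at $e(\varphi)$ is $3e(-2\varphi)$. It has the same length as
the full gradient, so the two agree:
\[
e(\varphi)^2=e(-2\varphi).
\]
Thus $W$ is a subalgebra, and the symmetric operators $L(w)$, $w\in W$, preserve $W^\perp$.

\emph{The three eigenspaces.} By \eqref{lin}, $L(x_0^2)=\Id-2L(x_0)^2$ on $W^\perp$. Hence the operators
$L(w)$, $w\in W$, commute there, and $W^\perp$ is the orthogonal sum of their joint eigenspaces. Write a
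joint eigenvalue as $w\mapsto-\scal wc$ with $c\in W$. Then \eqref{lin} says that
\begin{equation}\label{root}
2\scal wc^2-|w|^2=\scal{w^2}c,\qquad w\in W.
\end{equation}
For $w=e(\varphi)$ and $c=\rho\,e(\psi)$, $\rho\ge0$, this reads
$\rho^2-1+\rho^2\cos(2\varphi-2\psi)=\rho\cos(2\varphi+\psi)$. It holds for all $\varphi$ exactly when
$\rho=1$ and $3\psi\in2\pi\mathbb Z$, that is, when $c\in\{c_1,c_2,c_3\}$. Consequently
\[
\R^n=W\oplus V_1\oplus V_2\oplus V_3,\qquad wv=-t_kv\quad(w\in W,\ v\in V_k),
\]
where the spaces $V_k$ may be zero.

\emph{The normal form.} For $v\in V_k$ we have $\scal{v^2}{c_k}=\scal v{c_kv}=-|v|^2$ and $|v^2|=|v|^2$.
By the Cauchy--Schwarz inequality, $v^2=-|v|^2c_k$. Thus the squares of elements of $W$, $V_1$, $V_2$ or
$V_3$ all lie in $W$. Expanding $T(x,x,x)$ at $x=w+v_1+v_2+v_3$ therefore leaves only
\begin{equation}\label{normal}
p(x)=4t_1t_2t_3-3\sum_kt_k|v_k|^2+6\,T(v_1,v_2,v_3).
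\end{equation}

\emph{The trilinear term.} Now consider any cubic of the form \eqref{normal}, with an arbitrary trilinear
last term; this includes the cubics \eqref{cartan}. Its Laplacian is $-6\sum_kt_k\dim V_k$, so it is
harmonic if and only if the spaces $V_k$ have a common dimension $d$. The components of
$x^2=\frac13Dp(x)$ are
\[
w^2-\sum_k|v_k|^2c_k\ \in W,\qquad 2(v_iv_j-t_kv_k)\ \in V_k\quad(\{i,j,k\}=\{1,2,3\}).
\]
Add their squared lengths, using \eqref{root}, $\scal{c_i}{c_j}=-\frac12$ and $t_1+t_2+t_3=0$. The result is
\begin{equation}\label{defect}
|x^2|^2-|x|^4=\sum_{i<j}\bigl(4|v_iv_j|^2-3|v_i|^2|v_j|^2\bigr).
\end{equation}
For $\mathcal C_d$ every summand vanishes, since $\re((v_1\cdot v_2)\cdot v_3)$ is cyclically symmetric
and the norm of $\mathbb K_d$ is multiplicative. Together with Lemma~\ref{lem:plane}, this proves
(iii)$\Rightarrow$(ii).

Return to the given $p$. If $d=0$, then $p=\mathcal C_0$. If $d\ge1$, then \eqref{defect} with $v_3=0$
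shows that the map $m(v_1,v_2)=\frac2{\sqrt3}v_1v_2$ from $V_1\times V_2$ to $V_3$ satisfies
$|m(v_1,v_2)|=|v_1||v_2|$. Fix unit vectors $a\in V_1$ and $b\in V_2$, and identify $V_1$ and $V_2$ with
$V_3$ by the isometries $m(\,\cdot\,,b)$ and $m(a,\,\cdot\,)$. Then $m$ becomes a product with unit
$m(a,b)$. By Hurwitz's theorem it is the product of $\mathbb K_d$, $d\in\{1,2,4,8\}$. After replacing
$v_3$ by its conjugate, \eqref{normal} is \eqref{cartan}.
\end{proof}

The assertion about $\kappa_n$ follows because the minimum is attained. This completes the proof of
Theorem~A.

\section{Existence of representing measures}\label{sec:measure}

\subsection{Two trace forms}
Let $p$ be a Hsiang cubic with $\|p\|_\infty=1$. Harmonicity means that $\tr L(x)=0$. A maximum point $c$
of $p|_S$ satisfies $c^2=c$ by Lagrange's rule. Evaluating the Hsiang equation at $c$ gives $\lambda=54$,
so the equation is $\scal{x^2}{x^3}=|x|^2p(x)$. It forces every non-zero idempotent to have length $1$.
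Hence the maximum set is the set $\Idm$ of non-zero idempotents. The gradient of the equation is
\begin{equation}\label{grad}
4xx^3+x^2x^2-3|x|^2x^2-2p(x)\,x=0 .
\end{equation}
Define the Killing operator by $\scal{\Kill x}y=\tr L(x)L(y)$. The divergence of \eqref{grad} is
\begin{equation}\label{div}
8\scal{\Kill x}{x^2}+8\tr L(x)^3=(2n+12)\,p(x).
\end{equation}
The \emph{cubic trace identity} \cite[Theorem 2]{Tk10b}, \cite[Chap.~6]{NTV} states that, for every Hsiang
cubic, $\tr L(x)^3$ is a constant multiple of $p(x)$. By \eqref{div}, so is $\scal{\Kill x}{x^2}$.

Let $(f,h)=\sum f_{ijk}h_{ijk}$ be the Bombieri inner product of cubic forms, computed from their
symmetric coefficient tensors in an orthonormal basis $\{e_i\}$. One of the two tensors may be left
unsymmetrized. Let $\mathcal N$ be the space of all cubic forms $h$ with $(p,h)=0$. Since $p$ is harmonic,
$\mathcal N$ contains $|x|^2\ell$ for every linear form $\ell$.

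\begin{lemma}\label{lem:closure}
Let $h\in\mathcal N$, $b=\frac13Dh(x)$ and $H(x)=\frac16D^2h(x)$. Then $\mathcal N$ contains
\[
f_1=\scal{\Kill x}b,\quad f_2=\tr L(x^2)H(x),\quad f_3=\tr L(x)H(x^2),\quad f_4=\tr L(x)^2H(x).
\]
\end{lemma}

\begin{proof}
The operator $\Kill$ is symmetric and $\sum_{i,j}T_{ijk}\,e_ie_j=\Kill e_k$. Hence
\begin{align*}
(p,f_1)=(p,f_2)=(p,f_3)&=\sum_k\tr L(\Kill e_k)H(e_k)=\bigl(\scal{\Kill x}{x^2},h\bigr),\\
(p,f_4)&=\sum T_{ijk}T_{irm}T_{jms}h_{krs}=\bigl(\tr L(x)^3,h\bigr).
\end{align*}
Both right hand sides are multiples of $(p,h)=0$.
\end{proof}

\subsection{Odd powers of a Hsiang cubic}

\begin{proposition}\label{pro:powers}
For every odd $k\ge1$ and every $h\in\mathcal N$, we have $\int_Sp^kh\,d\sigma=0$.
\end{proposition}

\begin{proof}
Let $E_kf$ be the integral of $p^kf$ against the standard Gaussian measure on $\R^n$. By homogeneity it
suffices to show that $E_k$ vanishes on $\mathcal N$ for odd $k$. For a polynomial vector field $V$ and
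$j\ge1$, integration by parts gives
\begin{equation}\label{ibp}
E_j\scal Vx=E_j\dv V+3j\,E_{j-1}\scal V{x^2}.
\end{equation}
In particular, $V=fx$ with $f$ a form of degree $m$ gives
\begin{equation}\label{radial}
E_j(|x|^2f)=(n+m+3j)\,E_jf .
\end{equation}

Since $p$ is harmonic, Wick's formula gives $E_1h=6(p,h)$ for every cubic form $h$. This settles $k=1$.
Suppose that $E_k$ vanishes on $\mathcal N$, and let $h\in\mathcal N$. In the notation of
Lemma~\ref{lem:closure}, put
\[
V=4x(xb)+x^2b-3|x|^2b-2hx .
\]
Since $h=\scal bx$, pairing \eqref{grad} with $b$ gives $\scal V{x^2}=0$. Using $Db=2H(x)$ and
$\tr L=0$, we also find
\begin{align*}
\scal Vx&=5\scal b{x^3}-5|x|^2h,\\
\dv V&=6f_1+2f_2+8f_4-(2n+12)h-|x|^2\Delta h\ \in\mathcal N .
\end{align*}
So \eqref{ibp} and \eqref{radial} yield $E_k\scal b{x^3}=0$.

The quadratic form $g=\tr L(x)H(x)$ satisfies $\Delta g=2(p,h)=0$ and $\dv(xb)=2g$. Applying \eqref{ibp}
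to the fields $Dg$, $xb$ and $b$ in turn, we obtain
\begin{align*}
2E_{k+1}g&=3(k+1)\,E_k(f_2+f_3)=0,\\
E_{k+1}\scal b{x^2}&=2E_{k+1}g+3(k+1)\,E_k\scal b{x^3}=0,\\
E_{k+2}h&=\tfrac13E_{k+2}\Delta h+3(k+2)\,E_{k+1}\scal b{x^2}=\tfrac13E_{k+2}\Delta h .
\end{align*}
For $h=|x|^2\ell$ the last line and \eqref{radial} give
$(n+3k+7)E_{k+2}\ell=\frac{2n+4}3E_{k+2}\ell$. Hence $E_{k+2}$ vanishes on linear forms. As $\Delta h$ is
linear, the last line now shows that $E_{k+2}h=0$ for every $h\in\mathcal N$.
\end{proof}

\begin{proof}[Proof of Theorem B]
For odd $k$ let $\nu_k$ be the probability measure on $S$ proportional to $\max(p,0)^k\,\sigma$. If
$h\in\mathcal N$, then $p^kh$ is even, so $\int h\,d\nu_k=0$ by Proposition~\ref{pro:powers}. Let $\nu$ be
a weak limit point of the $\nu_k$ as $k\to\infty$. It is supported on the maximum set of $p|_S$ and is
invariant under the orthogonal symmetries of $p$.

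The functional $f\mapsto\int f\,d\nu$ on cubic forms vanishes on $\mathcal N$ and equals $1$ at $p$, so it
is $(p,f)/(p,p)$. For $f(x)=\scal yx^3$ we have $(p,f)=p(y)$. Thus $\mu=(p,p)\,\nu$ is the required measure.

By scale invariance, stationarity need only be tested on harmonic cubics $h$ orthogonal to $p$ in
$L^2(\sigma)$. For these $6(p,h)=E_1h=0$, so
\[
\|p+\varepsilon h\|_\infty\ge\int(p+\varepsilon h)\,d\nu=1,\qquad
\|p+\varepsilon h\|_2^2=\|p\|_2^2+\varepsilon^2\|h\|_2^2 .
\]
Hence $R(p+\varepsilon h)\ge R(p)-O(\varepsilon^2)$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

If the symmetry group of $p$ is transitive on $\Idm$, then $\nu$ is the invariant probability measure.
This recovers the criterion in \cite[Theorem D(ii)]{Tk26} without its hypothesis on invariant cubic forms.
If $\Kill$ is scalar, the cubic trace identity follows from \eqref{div}, so Theorem~B then uses no
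structure theory at all.

In general, $\nu$ can be identified with the help of two further known facts. First, $\Idm$ is a compact
submanifold along which $p|_S$ is Morse--Bott, with Hessian $3(2L(c)-\Id)$ on $c^\perp$
\cite[\S1.3]{FT}. Second, the spectrum of $L(c)$, with multiplicities, does not depend on $c\in\Idm$
\cite[Theorem 2]{Tk10b}. So all components of $\Idm$ have the same dimension, and the normal Hessian has
constant determinant. By Laplace's method, the $\nu_k$ converge to the normalized Riemannian volume of
$\Idm$. Both questions of \cite[Problem 11.1]{Tk26} therefore have a positive answer.

The value of $\kappa_n$ for $n\notin\{2,5,8,14,26\}$ is not determined by these arguments.

\end{document}
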